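\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\PB}{\mathrm{P}_{\mathrm{B}}^{\mathrm{MAP}}}
\newcommand{\pmap}{p^{\mathrm{MAP}}}
\newcommand{\pmw}{p^{\mathrm{MW}}}
\newcommand{\pdual}{p^{\mathrm{dual}}}
\newcommand{\pstab}{p^{\mathrm{stab}}}

\begin{document}

\title{The Decoding Threshold of the Toric Code in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the toric code with qubits on the edges of a $d$-dimensional torus, subject to independent phase flips. Every qubit meets exactly two of the relevant checks. Decoding is therefore a problem about cycles of degree-two variable nodes, in which the short cycles are harmless. The known bounds place the threshold of optimal decoding between order $d^{-2}$ and order $d^{-1}$.

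We prove that this threshold is $(1+o(1))\,a_*^2/(4d^2)$ as $d\to\infty$, where $a_*=0.60836\ldots$ solves $\sum_{k\ge1}a^k/\sqrt{k!}=1$. Below it, a matching decoder that counts shortest paths succeeds. Above it, no decoder does asymptotically better than a blind guess. Ordinary minimum-weight decoding attains at least $99.3\%$ of the threshold in the limit. We also prove that the duality relation conjectured by Takeda, Sasamoto and Nishimori fails for the toric code in every dimension $d\ge50$. The proofs adapt the stability analysis of Liu and Urbanke to a code with many short cycles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Kitaev's toric code~\cite{Kit03} is the basic example of a topological quantum memory. Dennis, Kitaev, Landahl and Preskill~\cite{DKLP02} related its optimal decoding threshold to the multicritical point of a disordered spin or gauge model; see also~\cite{WHP03}. For the errors that create point defects, numerical and approximate methods give about $0.109$ in two dimensions~\cite{Ohz09} and about $0.033$ in three~\cite{OAIM04}. No exact value is known.

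To our knowledge, even the order of this threshold in the dimension $d$ has not been determined. The counting argument of~\cite{DKLP02}, extended to general low-density parity-check (LDPC) quantum codes by Dumer, Kovalev and Pryadko~\cite{DKP15}, gives the lower bound $(1-o(1))/(16d^2)$. The best upper bound we know compares flips with erasures~\cite{PW17}, whose threshold is that of bond percolation~\cite{DKS20}. It is $(1+o(1))/(8d)$. A third answer comes from Takeda, Sasamoto and Nishimori~\cite{TSN05}, who conjectured that the multicritical points $p_1,p_2$ of two mutually dual models satisfy
\begin{equation}\label{eq:tsn}
h_2(p_1)+h_2(p_2)=1,
\end{equation}
where $h_2$ is the binary entropy function. For the toric code, $p_1$ and $p_2$ are the thresholds for the two types of error, and \eqref{eq:tsn} would force our threshold to be at least of order $1/(d\ln d)$. The relation agrees closely with the data for $d=2,3$. Numerical work indicates small deviations on hierarchical and planar lattices~\cite{HB05,Ohz09}, and thresholds of dual planar lattices are still being computed~\cite{LLKKS26}. We know of no proof or disproof of \eqref{eq:tsn} on a hypercubic lattice.

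Our approach comes from classical coding theory. Liu and Urbanke~\cite{LU20} showed that the stability condition of an LDPC ensemble, which compares the Bhattacharyya parameter of the channel with the branching rate of degree-two paths, also limits maximum \textit{a posteriori} (MAP) decoding. They grow a cycle of degree-two variable nodes in stages and keep the running sum of log-likelihood ratios in a bounded window. Flipping the cycle then exchanges two noise patterns of comparable probability. Earlier results of this type for cycle codes of graphs are due to Decreusefond and Z\'emor~\cite{DZ97} and to Tillich and Z\'emor~\cite{TZ97}.

Two things change for the toric code. The graph is far from a tree, and many error patterns are equivalent. In particular, one cycle with a nonpositive sum of log-likelihood ratios no longer implies a decoding error, because the decoder compares whole classes of patterns. We keep the stages, the window and the flip. In place of the matching between noise patterns, on whose size the bitwise result of~\cite{LU20} is conditional, we use a second moment estimate.

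Several other ingredients have precedents. Second moments over oriented paths go back to Kesten's argument in~\cite{CD83}. Hiding a perturbation along a random path is used in~\cite{ACHZ08,PS14}. A Bhattacharyya criterion for alternating cycles gives the recovery threshold for planted matchings in random graphs~\cite{DWXY21}. Matching weights that count paths were proposed and tested in~\cite{SB10,CA18}.

\subsection{Main Results and Outline}

There are two groups of results.

\begin{itemize}
\item[--] \textit{Threshold}. Theorem~\ref{thm:main} shows that the MAP threshold satisfies
\[
\lim_{d\to\infty}d^2\,\pmap(d)=a_*^2/4=0.09252\ldots,\qquad\text{where }\sum_{k\ge1}\frac{a_*^k}{\sqrt{k!}}=1.
\]
So the lower bound of~\cite{DKLP02,DKP15} has the right order but not the right constant. Section~\ref{sec:stab} explains the constant and shows that a polynomial-time matching decoder attains it. It also shows that the constant for minimum-weight decoding is at least $1/(4\ee)=0.09196\ldots$. Section~\ref{sec:map} proves the converse.
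\item[--] \textit{Duality}. Section~\ref{sec:dual} gives the explicit bound $\pmap(d)\le1.2/d^2$ for $d\ge50$. Theorem~\ref{thm:dual} deduces that \eqref{eq:tsn} is false in all these dimensions.
\end{itemize}

The longer proofs are in the appendices, one for each section.

\subsection{Preliminaries}

We write $e_1,\dots,e_d$ for the standard basis of $\ZZ^d$ and $|z|$ for the $\ell^1$ norm. The number of shortest lattice walks from $0$ to $z$ is $\nu(z)=|z|!/\prod_i|z_i|!$. Throughout, $d\ge3$ and $L\ge3$, and the limit $L\to\infty$ is taken with $d$ fixed.

\subsubsection{The Toric Code}

Sets of edges of the torus $(\ZZ/L\ZZ)^d$ are added as vectors over $\FF_2$. The \textit{syndrome} $\partial F$ of an edge set $F$ is the set of vertices of odd degree in $F$. Its elements are called \textit{defects}. A \textit{plaquette} is the boundary of a unit square, and the \textit{class} $[F]$ is the coset of $F$ modulo sums of plaquettes. The syndrome depends only on the class.

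A closed walk in $\ZZ^d$ is a sum of plaquettes. Hence all walks from $x$ to $y$ in $\ZZ^d$ project to edge sets of the same class, which we denote by $\tau(x,y)$. The classes with empty syndrome are
\[
\omega_v=\tau(0,Lv)=\tau(x,x+Lv),\qquad v\in\{0,1\}^d,
\]
and they form a group isomorphic to $\FF_2^d$. A cycle with fewer than $L$ edges lifts to a closed walk, so its class is zero. If each edge is kept independently with probability $\theta<1/(2d)$, a union bound gives
\begin{equation}\label{eq:long}
\PP(\text{the kept edges contain a cycle of length at least }L)\le\frac{L^d(2d\theta)^L}{1-2d\theta}.
\end{equation}

\subsubsection{Decoders and Thresholds}

The error $E$ contains each edge independently with probability $p\le1/2$. A decoder sees $\partial E$, outputs a class, and succeeds if this class is $[E]$. The smallest possible failure probability is denoted by $\PB(L,p)$, and
\[
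\pmap(d)=\sup\Big\{p\le1/2\ \Big|\ \lim_{L\to\infty}\PB(L,p)=0\Big\}.
\]
A \textit{minimum-weight} decoder outputs the class of a smallest edge set with syndrome $\partial E$. Its threshold $\pmw(d)$ is the supremum of those $p$ such that, at every noise level up to $p$ and for every rule of breaking ties, the failure probability tends to $0$. Clearly $\pmw(d)\le\pmap(d)$.

For the other type of error, the decoder sees the parity of $E$ on each plaquette and must determine $E$ up to an edge cut. This is the decoding problem associated with the random-bond Ising model. Its MAP threshold, defined in the same way, is denoted by $\pdual(d)$.

\section{Stability and Matching Decoders}\label{sec:stab}

\subsection{The Stability Threshold}

This paragraph is motivation only. Write $p=a^2/(4d^2)$. An ambiguous cycle alternates between runs of edges inside $E$ and runs outside $E$. In the Bhattacharyya count, each run is weighted by the square root of its probability of being an error. On a tree of degree $2d$, the runs of length $k$ thus have total weight about $(2d\sqrt p)^k=a^k$. Stability is lost when $\sum_{k\ge1}a^k=1$, that is, at $p=1/(16d^2)$. In $\ZZ^d$ the steps of a run commute, and only its endpoints matter. There are about $(2d)^k/k!$ endpoints at distance $k$, each reached with probability about $k!\,p^k$. The total weight becomes $a^k/\sqrt{k!}$.

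\begin{definition}
Let $a_*=0.60836\ldots$ be the positive solution of $\sum_{k\ge1}a^k/\sqrt{k!}=1$. The \textit{stability threshold} of the toric code is $\pstab(d)=a_*^2/(4d^2)$.
\end{definition}

\begin{theorem}\label{thm:main}
For every $\delta\in(0,1)$, the following holds for all sufficiently large $d$.
\begin{enumerate}
\item[(i)] If $p\le(1-\delta)\pstab(d)$, then a decoder that runs in time polynomial in $L$ has failure probability exponentially small in $L$.
\item[(ii)] If $(1+\delta)\pstab(d)\le p\le1/2$, then $\lim_{L\to\infty}\PB(L,p)=1-2^{-d}$.
\end{enumerate}
In particular, $\pmap(d)/\pstab(d)\to1$ as $d\to\infty$.
\end{theorem}

The value $1-2^{-d}$ is the failure probability of a uniform guess among the classes with the observed syndrome. Part (i) is proved in Section~\ref{subsec:two} and part (ii) in Section~\ref{subsec:converse}.

\subsection{Generic Statement}

\begin{definition}
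A \textit{pairing} of a syndrome is a partition of the defects into pairs $\{x,x'\}$, together with a displacement $z\in\ZZ^d$ for each pair such that $x'\equiv x+z \pmod L$. Its class is the sum of the classes $\tau(x,x+z)$. Let $\psi$ be a positive, even and summable function on $\ZZ^d\setminus\{0\}$. A \textit{$\psi$-decoder} outputs the class of a pairing that maximizes the product of the values $\psi(z)$.
\end{definition}

For $2dp<1$, let $G_p(z)$ be the sum of $p^{\mathrm{length}}$ over all lattice walks from $0$ to $z$. The next theorem is proved in Appendix~\ref{app:stab}.

\begin{theorem}\label{thm:generic}
Suppose that $2dp<1$ and that, for some $\eta>1$,
\begin{equation}\label{eq:Theta}
\Theta=\Big(\sum_{z\ne0}\eta^{|z|}\frac{G_p(z)}{\psi(z)}\Big)\Big(\sum_{z\ne0}\eta^{|z|}\psi(z)\Big)<1.
\end{equation}
Then every $\psi$-decoder fails with probability at most
\[
L^d\Big(\frac{\eta^{-L}\,\Theta}{1-\Theta}+\frac{(2dp)^L}{1-2dp}\Big).
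\]
\end{theorem}

\subsection{Two Decoders}\label{subsec:two}

\begin{example}\label{ex:count}
For $a\in(0,1)$, let $\psi(z)=\sqrt{\nu(z)}\,(a/2d)^{|z|}$. Since $1\le\nu(z)\le d^{|z|}$, the best displacement for any pair of defects has length $\mathcal O(L)$. Decoding is a maximum-weight perfect matching problem, so it takes time polynomial in $L$.
\end{example}

\begin{example}\label{ex:mw}
Let $\psi(z)=(2d)^{-|z|}$, so that the decoder minimizes the total length of the displacements. A smallest edge set with a given syndrome splits into paths that pair up the defects. This pairing has minimum total length, since a shorter pairing would give a smaller edge set. Hence every minimum-weight decoder is a $\psi$-decoder.
\end{example}

\begin{lemma}\label{lem:scores}
For fixed $a<a_*$ and all large $d$, the function in Example~\ref{ex:count} satisfies \eqref{eq:Theta} for all $p\le a^2/(4d^2)$. For fixed $a<\ee^{-1/2}$, the same is true of the function in Example~\ref{ex:mw}.
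\end{lemma}

The proof is in Appendix~\ref{app:stab}. Together with Theorem~\ref{thm:generic}, the first statement proves Theorem~\ref{thm:main}(i), and the second gives the following.

\begin{corollary}\label{cor:mw}
We have $\liminf_{d\to\infty}d^2\,\pmw(d)\ge1/(4\ee)$.
\end{corollary}

The ratio of $1/(4\ee)$ to $a_*^2/4$ is $0.9939\ldots$.

\section{Instability under MAP Decoding}\label{sec:map}

We construct a random cycle that winds around the torus, and split its edges into a red set $R$ and a blue set $B$. If neither $E+R$ nor $E+B$ can be told apart from $E$, then no decoder works, because these two errors have the same syndrome and different classes.

\subsection{Coloured Walks}

\begin{definition}\label{def:model}
A \textit{walk model} consists of an integer $1\le d_0\le d$, an odd integer $m\ge1$ with $2(m-1)\le d_1:=d-d_0$, and a nonempty set of words $\mathcal W\subseteq\{+,-\}^m$. The first $d_0$ axes are called \textit{forward} and the others \textit{lateral}. A \textit{segment} is a walk of $m$ moves in $\ZZ^d$, generated by three independent choices.
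\begin{enumerate}
\item[1)] The first move is uniform in $\{e_1,\dots,e_{d_0}\}$.
\item[2)] The other $m-1$ moves follow distinct lateral axes. The sequence of axes and the signs are uniform.
\item[3)] A uniform word from $\mathcal W$ is drawn, and its $j$-th letter is written on the $j$-th edge.
\end{enumerate}
The \textit{walk} is a concatenation of independent segments. In odd-numbered segments the letter $+$ means red and $-$ means blue. In even-numbered segments the meanings are exchanged.
\end{definition}

Let $H(x)=x_1+\dots+x_{d_0}$ be the \textit{height} of $x$, and let the height of an edge be the larger height of its endpoints. For a walk started at height $0$, all edges of the $i$-th segment have height $i$. So the walk never repeats an edge, and two walks started at the same height can share an edge only within segments of the same number.

A \textit{stage} is a pair of consecutive segments. Its \textit{marked} edges are those with the letter $-$ in the first segment and those with $+$ in the second. The blue edges are the marked edges of the stages $(1,2),(3,4),\dots$. After the first segment, the red edges are the marked edges of the stages $(2,3),(4,5),\dots$. One estimate therefore serves for both colours.

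Run two independent walks for $k$ stages, from points whose difference $\Delta$ has height $0$. Let $S_k$ be the number of edges that are marked in both. For $q\in(0,1)$, define
\[
V(q)=\sup_{k\ge1}\ \sup_{\Delta:\,H(\Delta)=0}\EE_\Delta\big[q^{-S_k}\big].
\]

\subsection{Hidden Cycles}

The next theorem closes the walk into a cycle at the cost of a small change in the exponent. Its proof is in Appendix~\ref{app:map}.

\begin{theorem}\label{thm:hidden}
Suppose that a walk model has $V(q)<\infty$, and let $q^{(d-2)/(d-1)}<p\le1/2$. Put $u=e_1+\dots+e_{d_0}$. Then the total variation distance between the laws of $[E]$ and $[E]+\omega_u$ tends to $0$ as $L\to\infty$, and $\liminf_L\PB(L,p)\ge1/2$. If moreover $d_0$ is odd and $d_0<d$, then $\PB(L,p)\to1-2^{-d}$.
\end{theorem}

\subsection{Words with Bounded Partial Sums}\label{subsec:words}

When one colour is the error, the running sum of log-likelihood ratios along the walk is proportional to the number of red edges minus the number of blue edges. We choose words that keep this difference in a window and that lose almost no entropy.

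Fix $\alpha>a_*$ and $\varepsilon\in(0,1/2)$. Choose $K$ such that $\sum_{k=1}^K\alpha^k/\sqrt{k!}>1$, and then $r$ such that the $r$-th power of this sum is at least $2(r+1)^K$. Expand this power and group the terms by the multiset of indices. There are at most $(r+1)^K$ multisets. Hence one of them, say $\{k_1,\dots,k_r\}$, satisfies
\begin{equation}\label{eq:type}
N\alpha^t/\sqrt\Pi\ge2,
\end{equation}
where $N$ is its number of distinct orderings, $t=\sum_ik_i$ and $\Pi=\prod_ik_i!$.

Let $\mathcal W_0$ consist of the $N^2$ words $(-)^{b_1}(+)^{c_1}\cdots(-)^{b_r}(+)^{c_r}$, where $(b_i)$ and $(c_i)$ are orderings of this multiset and exponents denote repetition. Choose $J\ge1$ so that
\begin{equation}\label{eq:J}
4\varepsilon^{-2}\,(t+1)!\,(2t)!\,\alpha^{-4t-2}\,16^{-J}\le1/4,
\end{equation}
and set
\[
\mathcal W=\big\{(+)^{t+1}w_1\cdots w_J(+)^t\ \big|\ w_1,\dots,w_J\in\mathcal W_0\big\},\qquad m=2t(J+1)+1.
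\]
None of these choices depends on $d$. Finally, let $d_0$ be the smallest odd multiple of $5$ that is at least $\varepsilon d$, and let
\begin{equation}\label{eq:q}
q=(\alpha/2d_1)^2.
\end{equation}
For large $d$ this is a walk model with $d_0<d$. In the rest of this subsection, $C$ denotes constants that may depend on the above choices but not on $d$ or $\Delta$.

Read the letters as $\pm1$. Every word of $\mathcal W$ has partial sums in $[0,2t+1]$ and total $2t+1$. Within a stage, the number of marked edges minus the number of unmarked edges therefore goes from $0$ to $-(2t+1)$ and back to $0$, and it is never positive. Thus
\begin{equation}\label{eq:half}
\text{at most $j/2$ of the first $j$ edges of a stage are marked, and $m$ are marked in all.}
\end{equation}

Consider one stage of each of two independent walks, with initial difference $\Delta$ of height $0$. Let $s$ be the number of edges marked in both, and let $\Delta^+$ be the final difference. A \textit{contact} occurs if $s\ge1$ or $\Delta^+=0$. The following estimates are proved in Appendix~\ref{app:map}.

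\begin{lemma}\label{lem:stage}
For all large $d$,
\begin{align}
\EE_\Delta[q^{-s};\text{contact}]&\le Cd^{-1/2}\quad\text{for all }\Delta\ne0,\label{eq:s1}\\
\EE_0[q^{-s}]&\le C,\label{eq:s2}\\
\EE_0[q^{-s};\Delta^+=0]&\le1/2.\label{eq:s3}
\end{align}
\end{lemma}

\begin{theorem}\label{thm:V}
For all large $d$, this walk model satisfies $V(q)<\infty$.
\end{theorem}

\begin{proof}
Let $\Delta_i$ be the difference of the two walks after $i$ stages. Split the forward axes into five equal groups and add the coordinates within each group. This maps $\ZZ^d$ to $\ZZ^5$ without increasing the $\ell^1$ norm. The image of the displacement of one walk is multinomial, with $2i$ trials and five equally likely outcomes, so its largest atom is $\mathcal O((i+1)^{-2})$. Conditioning on the other walk gives
\begin{equation}\label{eq:green}
\sum_{i\ge0}\PP_\Delta(|\Delta_i|\le4m)\le C.
\end{equation}

Put $x_k=\EE_0[q^{-S_k}]$ and $y_k=\sup_{\Delta\ne0}\EE_\Delta[q^{-S_k}]$. These numbers are finite and nondecreasing in $k$. Conditioning on the first stage and using \eqref{eq:s2} and \eqref{eq:s3}, we get $x_k\le x_k/2+Cy_k$. Hence $\max\{x_k,y_k\}\le Cy_k$.

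Now start from $\Delta\ne0$ and split according to the first contact. Until then, no marked edge is shared and the difference is nonzero. A contact is possible only in a stage whose initial difference has norm at most $4m$. So \eqref{eq:s1} and \eqref{eq:green} give
\[
y_k\le1+Cd^{-1/2}\max\{x_k,y_k\}\le1+Cd^{-1/2}y_k.
\]
For large $d$ this implies $y_k\le2$ for all $k$. Then $x_k$ is bounded as well.
\end{proof}

\subsection{The Probability of Block Error}\label{subsec:converse}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Choose $\alpha>a_*$ and $\varepsilon\in(0,1/2)$ with $\alpha^2/(1-\varepsilon)^2<(1+\delta)a_*^2$. For $q$ as in \eqref{eq:q} we have $q^{-1/(d-1)}\to1$ as $d\to\infty$. Therefore, for large $d$,
\[
q^{(d-2)/(d-1)}=(1+o(1))\frac{\alpha^2}{4(1-\varepsilon)^2d^2}<(1+\delta)\pstab(d).
\]
Since $d_0$ is odd and smaller than $d$, Theorems~\ref{thm:V} and~\ref{thm:hidden} give the claim.
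\end{proof}

\section{The Duality Conjecture}\label{sec:dual}

\subsection{An Explicit Bound}

\begin{example}\label{ex:alt}
Take $d_0=d$, $m=1$ and $\mathcal W=\{+\}$. The walk makes independent uniform moves in $\{e_1,\dots,e_d\}$, and the colours alternate. Each stage is an unmarked edge followed by a marked edge.
\end{example}

This simplest model loses a constant factor, but its overlap can be estimated explicitly. The next lemma is proved in Appendix~\ref{app:dual}.

\begin{lemma}\label{lem:explicit}
For every $d\ge50$ we have $\pmap(d)\le1.2/d^2$.
\end{lemma}

\subsection{Failure of the Duality Relation}

For the other type of error we need only a standard comparison with erasures. We include its proof in Appendix~\ref{app:dual}.

\begin{lemma}\label{lem:dual}
For every $d$ we have $(1-2\pdual(d))^2\ge1/(2d)$.
\end{lemma}

\begin{theorem}\label{thm:dual}
For every $d\ge50$,
\[
\frac{h_2(\pmap(d))}{1-h_2(\pdual(d))}\le\frac{4.8\,(1+2\ln d)}{d}<0.85.
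\]
In particular, $h_2(\pmap(d))+h_2(\pdual(d))<1$.
\end{theorem}

\begin{proof}
The function $p\ln(\ee/p)$ is increasing on $(0,1]$ and is at least $h_2(p)\ln2$. By Lemma~\ref{lem:explicit},
\[
h_2(\pmap(d))\ln2\le1.2\,(1+2\ln d)/d^2.
\]
Pinsker's inequality gives $(1-h_2(p))\ln2\ge(1-2p)^2/2$. By Lemma~\ref{lem:dual},
\[
(1-h_2(\pdual(d)))\ln2\ge1/(4d).
\]
Dividing gives the first inequality. Its right-hand side is decreasing for $d\ge50$ and equals $0.847\ldots$ at $d=50$.
\end{proof}

Relation \eqref{eq:tsn} says that the ratio in Theorem~\ref{thm:dual} equals $1$. In fact the ratio tends to $0$ as $d\to\infty$.

\section{Conclusion}

In high dimension, the optimal threshold of the toric code is set by a stability condition for degree-two cycles, once equivalent runs of errors are counted together. This determines the threshold asymptotically, shows that a matching decoder attains it, and refutes the duality relation for $d\ge50$.

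We have not determined the minimum-weight threshold exactly. Our results confine the limit points of $d^2\pmw(d)$ to the interval $[1/(4\ee),\,a_*^2/4]$, and they do not show that minimum-weight decoding is strictly suboptimal. They also leave \eqref{eq:tsn} undecided for $d<50$.

\appendix

\section{Appendix to Section~\ref{sec:stab}}\label{app:stab}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Decompose $E$ into edge-disjoint cycles and paths, so that each defect is the end of exactly one path and no path ends elsewhere. By \eqref{eq:long}, at the cost of the second term in the bound, we may assume that all these cycles are shorter than $L$. The paths, with the displacements of their lifts, then form a pairing $M_0$ of class $[E]$.

Let $M$ be the pairing chosen by the decoder. The union of $M_0$ and $M$ splits into alternating cycles on disjoint sets of defects, where cycles on two defects are allowed. Describe such a cycle by a starting vertex and by its successive nonzero displacements $z_1,z_1',\dots,z_r,z_r'$. Here the $z_i$ belong to $M_0$ and the $z_i'$ to $M$. Replacing $M$ by $M_0$ on this cycle gives another pairing, so
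\begin{equation}\label{eq:opt}
\prod_i\psi(z_i')\ge\prod_i\psi(z_i).
\end{equation}
The total displacement of the cycle lies in $L\ZZ^d$. If it is zero for every alternating cycle, then $M$ and $M_0$ have the same class. On failure, some alternating cycle therefore satisfies
\begin{equation}\label{eq:len}
\sum_i\big(|z_i|+|z_i'|\big)\ge L.
\end{equation}

Fix a starting vertex and displacements satisfying \eqref{eq:opt} and \eqref{eq:len}. They determine the starting vertices and displacements of $r$ edge-disjoint paths that $E$ must contain. A union bound over these paths shows that this has probability at most
\[
\prod_iG_p(z_i)\le\eta^{-L}\prod_i\eta^{|z_i|+|z_i'|}\,G_p(z_i)\,\frac{\psi(z_i')}{\psi(z_i)}.
\]
Summing over the starting vertex, the displacements and $r\ge1$ gives at most $L^d\eta^{-L}\Theta/(1-\Theta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scores}]
The moves of any walk from $0$ to $z$ contain the moves of a shortest walk as a subsequence. The other moves fill $|z|+1$ gaps, so
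\[
G_p(z)\le\nu(z)\,p^{|z|}(1-2dp)^{-|z|-1}.
\]
Put $\beta_d=(1-1/(2d))^{-2}$, which tends to $1$. For $z\ne0$ and $p\le a^2/(4d^2)$ with $a<1$, we obtain
\begin{equation}\label{eq:G}
G_p(z)\le\nu(z)\big(\beta_da^2/4d^2\big)^{|z|}.
\end{equation}
A point of norm $k$ is determined by a multiset of $k$ of the $2d$ unit vectors. Hence
\begin{equation}\label{eq:count}
\sum_{|z|=k}\nu(z)\le(2d)^k,\qquad\#\{z:|z|=k\}\le\binom{2d+k-1}{k}=(2d)^kc_{k,d},
\end{equation}
where $c_{k,d}=\prod_{i=0}^{k-1}\frac{1+i/(2d)}{1+i}$. Note that $c_{k,d}\le1$, and that $c_{k,d}\to1/k!$ as $d\to\infty$.

For Example~\ref{ex:count}, choose $\eta>1$ with $\eta a<a_*$. By \eqref{eq:G}, \eqref{eq:count} and the Cauchy--Schwarz inequality, each factor of $\Theta$ is at most
\[
\sum_{k\ge1}\Big(\frac{\eta\beta_da}{2d}\Big)^k\sum_{|z|=k}\sqrt{\nu(z)}\le\sum_{k\ge1}(\eta\beta_da)^k\sqrt{c_{k,d}}.
\]
Since $\eta a<1$, dominated convergence applies. The limit is $\sum_{k\ge1}(\eta a)^k/\sqrt{k!}<1$.

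For Example~\ref{ex:mw}, choose $\eta>1$ with $\eta a^2\ee^\eta<1$. By \eqref{eq:G} and \eqref{eq:count}, the two factors of $\Theta$ are at most $\sum_{k\ge1}(\eta\beta_da^2)^k$ and $(1-\eta/2d)^{-2d}-1$. The product of these bounds tends to
\[
\frac{\eta a^2(\ee^\eta-1)}{1-\eta a^2}<1.\qedhere
\]
\end{proof}

\section{Appendix to Section~\ref{sec:map}}\label{app:map}

\begin{proof}[Proof of Theorem~\ref{thm:hidden}]
In this proof the constants $c,C>0$ may depend on everything except $L$, and $L$ is large. Put $n=d_0L$.

\smallskip\noindent\textit{Step 1: closing the walk.}
Run $n$ segments from the origin. Let $\mathcal G$ be the event that the walk ends at $Lu$ and that each of its vertices $y$ satisfies $\|y-H(y)u/d_0\|_\infty\le L/10$. We claim that
\begin{equation}\label{eq:close}
\PP(\mathcal G)\ge cL^{-(d-1)/2}.
\end{equation}

By Stirling's formula, the forward moves add up to $Lu$ with probability
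\[
\frac{n!}{(L!)^{d_0}d_0^{\,n}}\ge cL^{-(d_0-1)/2}.
\]
The lateral moves are independent of the forward moves. Let $Z_i$ be the lateral displacement after $i$ segments. Its law is symmetric, so for even $n$ we have $\PP(Z_n=0)=\sum_z\PP(Z_{n/2}=z)^2$. By Chebyshev's inequality, $Z_{n/2}$ lies with probability at least $1/2$ in a fixed set of $CL^{d_1/2}$ points. The Cauchy--Schwarz inequality then gives $\PP(Z_n=0)\ge cL^{-d_1/2}$.

For odd $n$, note that $\PP(Z_3=0)>0$. Indeed, $m-1$ is even, so three segments can have lateral displacements $x-y$, $y-z$ and $z-x$, where $x,y,z$ are sums of $(m-1)/2$ lateral basis vectors with disjoint supports. Apply the even case to the remaining $n-3$ segments.

Finally, the displacement after $i$ segments has mean $iu/d_0$. By Hoeffding's inequality, the condition on the vertices fails with probability at most $\ee^{-cL}$. This proves \eqref{eq:close}.

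\smallskip\noindent\textit{Step 2: placing it on the torus.}
Let $\Lambda=\{x\in\ZZ^d:H(x)=0,\ \|x\|_\infty\le L/10\}$, so that $|\Lambda|\ge cL^{d-1}$. Translate the walk by an independent uniform point $X\in\Lambda$. Write $\PP$ for the law of two independent translated walks, and $\QQ$ for their law given that both satisfied $\mathcal G$ before translation.

Under $\QQ$, all vertices satisfy $\|y-H(y)u/d_0\|_\infty\le L/5$. Suppose that two edges of these walks have the same projection to the torus. Then they differ by $Lk$ with $k\in\ZZ^d$, and $\|k-xu\|_\infty\le2/5$ for some real $x$. Thus $k$ is an integer multiple of $u$, and the heights of the two edges differ by the same multiple of $n$. Both heights lie in $\{1,\dots,n\}$, so $k=0$.

The projection is therefore injective on the union of the edges of the two walks. Let $R$ and $B$ be the projected red and blue edge sets of the first walk under $\QQ$. That walk goes from $X$ to $X+Lu$, so
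\begin{equation}\label{eq:flip}
[R]+[B]=\omega_u.
\end{equation}

\smallskip\noindent\textit{Step 3: the overlap.}
Let $S$ be the number of edges of $\ZZ^d$ that are red in both walks. Given the two walks before translation, their $i$-th segments share an edge for at most $m^2$ values of the difference of the translations. This event therefore has probability at most $m^2/|\Lambda|$, under $\PP$ and under $\QQ$. Summing over $i\le n$ gives
\begin{equation}\label{eq:rare}
\QQ(S\ge1)\le CL^{2-d}.
\end{equation}

Under $\PP$, split according to the first segment that contributes to $S$. It contributes a factor of at most $q^{-m}$ to $q^{-S}$. The later segments are independent of the past. They consist of at most one unpaired segment followed by stages, where we complete the last stage if necessary. Their factor thus has conditional expectation at most $q^{-m}V(q)$. It follows that $\EE_\PP[q^{-S};S\ge1]\le CL^{2-d}$. By \eqref{eq:close},
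\begin{equation}\label{eq:crude}
\EE_\QQ[q^{-S};S\ge1]\le\PP(\mathcal G)^{-2}\,CL^{2-d}\le CL.
\end{equation}

Write $q=p^\kappa$. The hypothesis on $p$ says that $\kappa>1+1/(d-2)$. By H\"older's inequality, \eqref{eq:rare} and \eqref{eq:crude},
\begin{equation}\label{eq:holder}
\EE_\QQ[p^{-S};S\ge1]\le(CL)^{1/\kappa}\big(CL^{2-d}\big)^{1-1/\kappa}\le CL^{(1-(d-2)(\kappa-1))/\kappa}\longrightarrow0.
\end{equation}
The same argument applies to the blue edges.

\smallskip\noindent\textit{Step 4: neither colour can be detected.}
For a fixed edge set $F$, the density of the law of $E+F$ with respect to the law of $E$ is a product over the edges of $F$. Each factor equals $(1-p)/p$ if the edge is present and $p/(1-p)$ otherwise. Under the law of $E$ the factors are independent, with mean $1$ and second moment
\[
\rho=\frac1p+\frac1{1-p}-3\le\frac1p.
\]
Take $R$ independent of $E$. By Step 2, the density of the law of $E+R$ has second moment
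\[
\EE_\QQ[\rho^S]\le1+\EE_\QQ[p^{-S};S\ge1],
\]
which tends to $1$ by \eqref{eq:holder}. So the total variation distance between $E+R$ and $E$ tends to $0$. The same holds for $E+B$. By \eqref{eq:flip} we have $[E+R]=[E+B]+\omega_u$, and the first assertion follows from the triangle inequality.

\smallskip\noindent\textit{Step 5: decoding.}
Let $U$ be the set of $v\in\FF_2^d$ for which the total variation distance between $[E]$ and $[E]+\omega_v$ tends to $0$. It is a subgroup, it is invariant under permutations of the coordinates, and it contains $u$.

A deterministic decoder succeeds exactly when $[E]$ lies in a certain set $\mathcal D$ of classes, which contains at most one class for each syndrome. The translates $\mathcal D+\omega_v$, $v\in U$, are disjoint, and their probabilities differ by $o(1)$ uniformly in $\mathcal D$. The success probability is therefore at most $1/|U|+o(1)$, and $|U|\ge2$.

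If $d_0<d$, the sums of two permutations of $u$ include all vectors of weight two. If $d_0$ is also odd, then $U=\FF_2^d$. A uniform guess succeeds with probability $2^{-d}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stage}]
Let $y_0,\dots,y_{2m}$ and $y_0',\dots,y_{2m}'$ be the vertices of the two stages, so that $\Delta=y_0-y_0'$. Let $\sigma$ be the size of the support of $\Delta$. For $1\le j,j'\le2m$, define the event
\[
\mathcal M_{j,j'}=\big\{y_j\in\{y_0',\dots,y_{j'}'\}\ \text{ and }\ y_{j'}'\in\{y_0,\dots,y_j\}\big\}.
\]
We claim that
\begin{equation}\label{eq:meet}
\PP_\Delta(\mathcal M_{j,j'})\le Cd^{-(j+j'+\sigma)/2}.
\end{equation}

Consider the first $j$ moves of one stage and the first $j'$ moves of the other. On $\mathcal M_{j,j'}$, every axis in the support of $\Delta$ is used by at least one of these moves. In particular, the event is empty unless $\sigma\le4m$. An axis outside the support cannot be used exactly once. For if it is used only by one move of the first stage, then $y_j$ differs from all of $y_0',\dots,y_{j'}'$ in that coordinate, and likewise with the two stages exchanged.

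So at most $(j+j'-\sigma)/2$ axes outside the support are used. This leaves at most $Cd^{(j+j'-\sigma)/2}$ possibilities for the $j+j'$ moves. Each has probability at most $Cd^{-(j+j')}$, and \eqref{eq:meet} follows.

Suppose that a contact occurs. If $\Delta^+=0$, take $j=j'=2m$. Otherwise, let $j$ and $j'$ be the positions, in the first and second stage respectively, of the last edge of that stage that is marked in both. In either case $\mathcal M_{j,j'}$ holds, and \eqref{eq:half} gives $s\le(j+j')/4$. By \eqref{eq:q}, this implies $q^{-s}\le Cd^{(j+j')/2}$. Summing over $j$ and $j'$ and using \eqref{eq:meet}, we obtain
\[
\EE_\Delta[q^{-s};\text{contact}]\le Cd^{-\sigma/2}.
\]
This proves \eqref{eq:s1}. It also proves \eqref{eq:s2}, because $s=0$ when there is no contact.

For \eqref{eq:s3}, let $\Delta=\Delta^+=0$. By \eqref{eq:meet} with $j=j'=2m$, the case $s\le m-1$ contributes at most $Cq^{-(m-1)}d^{-2m}\le Cd^{-2}$.

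In the remaining case $s=m$, the two stages have the same marked edges. The forward edge of the second segment is marked, so it is common to both. Hence corresponding segments have the same two endpoints and the same marked edges. A segment uses each axis at most once, so its $i$-th vertex is at distance $i$ from its start. A common edge therefore has the same position in both segments. It follows that the words agree, and that the two stages differ only in the order of the moves within each maximal run of unmarked edges.

The unmarked runs are the runs of $+$ in the first word and the runs of $-$ in the second. Given one stage, the number of possible sequences of moves for the other is thus at most
\[
\big((t+1)!\,(2t)!\,\Pi^J\big)\cdot\Pi^J.
\]
Each such sequence has probability at most $(1+o(1))\,d_0^{-2}(2d_1)^{-2(m-1)}$ as $d\to\infty$. Independently, the two words are reproduced with probability $N^{-4J}$. Since $q^{-m}=(2d_1/\alpha)^{2m}$ and $2m=4tJ+4t+2$, the case $s=m$ contributes at most
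\[
(1+o(1))\Big(\frac{2d_1}{d_0}\Big)^2(t+1)!\,(2t)!\,\alpha^{-4t-2}\Big(\frac{N\alpha^t}{\sqrt\Pi}\Big)^{-4J}.
\]
We have $2d_1/d_0\le2/\varepsilon$. By \eqref{eq:type} and \eqref{eq:J}, this contribution is at most $1/4+o(1)$, which proves \eqref{eq:s3}.
\end{proof}

\section{Appendix to Section~\ref{sec:dual}}\label{app:dual}

\begin{proof}[Proof of Lemma~\ref{lem:explicit}]
Use the model of Example~\ref{ex:alt}. Let $v_n$ be the largest atom of the position of the walk after $n$ moves. This sequence is nonincreasing.

Two walks started at the same point share the marked edge of stage $k$ only if they agree after $2k-1$ moves and then make the same move. The probability that they ever share a marked edge is therefore at most
\[
g=\frac1d\sum_{n\text{ odd}}v_n.
\]
After sharing a marked edge, the walks start the next stage at the same point. By the strong Markov property, $\PP_\Delta(S_k\ge j+1)\le g^j$ for all $\Delta$, $k$ and $j$. Hence $V(q)<\infty$ whenever $g<q<1$.

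For $n\le d$ we have $v_n=n!/d^n$. Stirling's formula gives
\[
v_{kd}=\frac{(kd)!}{(k!)^d\,d^{kd}}\le\ee\sqrt{kd}\,(2\pi k)^{-d/2}.
\]
So, for $d\ge50$,
\[
\sum_{n\ge d}v_n\le d\sum_{k\ge1}v_{kd}\le2\ee\,d^{3/2}(2\pi)^{-d/2}\le d^{-4}.
\]
Bounding the terms with $5\le n<d$ by $v_5$, we get
\[
g\le\frac1d\Big(\frac1d+\frac6{d^3}+\frac d2\cdot\frac{120}{d^5}+\frac1{d^4}\Big)<\frac{1.01}{d^2}.
\]
Apply Theorem~\ref{thm:hidden} with $q=1.01/d^2$. Since $d^{2/(d-1)}\le50^{2/49}<1.18$, it gives
\[
\pmap(d)\le q^{(d-2)/(d-1)}\le\frac{1.01\,d^{2/(d-1)}}{d^2}<\frac{1.2}{d^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
We use the following known comparison~\cite{PW17}. Let $(W,\xi)$ be jointly distributed, with $\xi$ a finite binary vector. Let $Y$ be obtained by flipping each bit of $\xi$ independently with probability $p$. Let $Y'$ be obtained by keeping each bit independently with probability $\theta=(1-2p)^2$ and erasing it otherwise. Then $I(W;Y)\le I(W;Y')$.

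Let $\xi$ be uniform among the edge sets that have even parity on every plaquette. Let $W$ be its coset modulo cuts, which is uniform over $2^d$ values. The vector $Y=\xi+E$ has the same plaquette parities as $E$. A decoder that succeeds with probability tending to $1$ therefore recovers $W$ from $Y$, and Fano's inequality gives $I(W;Y)\to d$ bits.

Suppose that $2d\theta<1$. By \eqref{eq:long}, with probability tending to $1$, every cycle among the kept edges is a sum of plaquettes. On this event, $\xi$ has even parity on all these cycles, so it agrees with a cut on the kept edges. Given $W$, the vector $\xi$ is a fixed vector plus a uniform cut. Its restriction to the kept edges is then uniform among the restrictions of cuts, whatever the value of $W$. Hence $I(W;Y')\to0$.

Reliable decoding thus requires $(1-2p)^2\ge1/(2d)$, which proves the lemma.
\end{proof}

\end{document}
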